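\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\res}{\mathop{\rm res}\nolimits}

\begin{document}

\title[Hypergeometric tau functions satisfying topological recursion]{Classification of the KP tau functions of hypergeometric type that satisfy topological recursion}
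\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A KP tau function of hypergeometric type is given by two power series $\psi$ and $y$ together with their $\hbar^2$-deformations. Bychkov, Dunin-Barkowski, Kazarian, and Shadrin asked whether the deformations can always be chosen so that the $n$-point differentials satisfy topological recursion on the associated rational spectral curve.

We show that they cannot, and we determine all pairs $(\psi,y)$ for which they can. We treat the original, the logarithmic, and the generalized recursion, with no assumption of general position. The pairs in question form three families, from which explicit degenerate members have to be removed. For each remaining pair we give the deformation in closed form and prove that it is unique up to normalization.
\end{abstract}

\keywords{Hurwitz numbers, topological recursion, KP tau functions, $x-y$ duality}

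\maketitle
\tableofcontents

\section{Introduction}

The generating functions of weighted double Hurwitz numbers are Kadomtsev--Petviashvili (KP) tau functions of hypergeometric type. Such a tau function depends on two power series $\psi$ and $y$, which also define a spectral curve. Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{BDKS2} proved topological recursion on this curve for two large families of pairs $(\psi,y)$, after correcting $\psi$ and $y$ by terms of higher order in $\hbar$. They proposed the \emph{General Principle} that suitable corrections exist whenever the curve is rational and the recursion makes sense on it~\cite[Section~1.2.5]{BDKS2}, and left its validity open. Later work added a third family and various degenerate cases. All these results give sufficient conditions.

In this paper we give necessary and sufficient conditions. The main statements are the following.
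\begin{itemize}
\item Theorem~\ref{thm:main} lists all pairs $(\psi,y)$ for which suitable corrections exist. In particular, there is no fourth family.
\item Theorem~\ref{thm:explicit} gives the corrections for every pair on the list and describes their ambiguity.
\item Applications: the General Principle is false (Section~\ref{sec:counter}), and the logarithmic terms that occur in the recursion for the third family cannot be removed by any choice of corrections (Corollary~\ref{cor:III}). The latter was expected in~\cite{Log,FamIII}.
\end{itemize}

\subsection{KP tau functions of hypergeometric type}
Let $\psi(y)$ and $y(z)$ be nonzero formal power series without constant terms. A \emph{deformation} of $(\psi,y)$ is a pair of formal series
\[
\hat\psi(\hbar^2,y)\in\psi+\hbar^2\,\C[[y,\hbar^2]],\qquad
\hat y(\hbar^2,z)=\sum_{k\ge1}\hat q_kz^k\in y+\hbar^2z\,\C[[z,\hbar^2]].
\]
We assume nothing about the convergence of the correction terms. The associated tau function~\cite{KMMM,OS} is
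\[
Z=\sum_\lambda s_\lambda(p_1,p_2,\dots)\,s_\lambda\Big(\frac{\hat q_1}{\hbar},\frac{\hat q_2}{\hbar},\dots\Big)\exp\sum_{(i,j)\in\lambda}\hat\psi\big(\hbar^2,\hbar(j-i)\big),
\]
where $i$ is the row and $j$ is the column of a box. Its $n$-point functions $H_{g,n}$ are defined by
\[
\sum_{g\ge0}\hbar^{2g-2+n}H_{g,n}=\sum_{k_1,\dots,k_n\ge1}\frac{\partial^n\log Z}{\partial p_{k_1}\cdots\partial p_{k_n}}\Big|_{p=0}X_1^{k_1}\cdots X_n^{k_n}.
\]
Put
\[
t=\log z,\qquad x=t-\psi(y(z)),\qquad X=e^x,\qquad X_i=X(z_i).
\]
For every deformation we have~\cite{BDKS1,BDKS2}
\begin{equation}\label{eq:unstable}
dH_{0,1}=y\,dx,\qquad d_1d_2H_{0,2}+\frac{dX_1dX_2}{(X_1-X_2)^2}=B\coloneqq\frac{dz_1dz_2}{(z_1-z_2)^2}.
\end{equation}

\begin{definition}
The pair $(\psi,y)$ is \emph{rational} if $dx$ and $dy$ extend to rational $1$-forms on the line $\CP$ with coordinate $z$. Then $f(z)\coloneqq\psi'(y(z))=(dt-dx)/dy$ is a rational function.
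\end{definition}

This is weaker than the natural analytic assumptions of~\cite{BDKS2}. It is also unavoidable: if $B$ is the germ of a Bergman kernel on a compact connected curve, then that curve is $\CP$ with coordinate $z$~\cite[Section~3.3]{KP}.

\subsection{Topological recursion}\label{sec:TR}
Let $w$ be a local coordinate at a point $b\in\CP$. We say that $b$ has \emph{type} $(r,s)$ if $dx$ and $dy$ have orders $r-1$ and $s-1$ at $b$. The point is \emph{special} if $r+s>0$ and $(r,s)\ne(1,1)$. It is \emph{vital} if $(r,s)=(1,0)$, that is, if $dy$ has a simple pole and $dx$ is regular and nonzero.

A \emph{key set} is any set $\cP$ of special points with $0\notin\cP$. The generalized topological recursion of~\cite{Gen} produces from $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and $\cP$ a system of symmetric differentials $\omega_{g,n}$, by taking residues at the points of $\cP$. Two key sets are distinguished:
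\begin{itemize}
\item \emph{TR}: the set of special zeros of $dx$;
\item \emph{LogTR}: the set of special zeros of $dx$ together with all vital points.
\end{itemize}
Under the usual assumption that $dy$ is regular and nonzero at the zeros of $dx$, TR is the Chekhov--Eynard--Orantin recursion~\cite{EO} if these zeros are simple, and the Bouchard--Eynard recursion~\cite{BE} in general. LogTR is the logarithmic recursion of~\cite{Log}. See~\cite[Sections~2 and~5]{Gen} for these identifications. The properties of the recursion that we use are stated in Section~\ref{sec:quoted}.

\begin{definition}
A deformation \emph{satisfies the recursion} with key set $\cP$ if the expansion of $\omega_{g,n}$ at $z_1=\dots=z_n=0$ equals $d_1\cdots d_nH_{g,n}$ whenever $2g-2+n>0$.
\end{definition}

\subsection{Results of this paper}
Consider the following conditions on a rational pair.
\begin{enumerate}[(A)]
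\item The pair belongs to one of three families:
\begin{align*}
\text{Family I:}&\quad y(z)\text{ and }\psi'(y)\text{ are rational functions;}\\
\text{Family II:}&\quad \psi(y)\text{ is linear;}\\
\text{Family III:}&\quad e^{cy(z)}\text{ is rational in $z$ and }\psi'(y)\text{ is rational in }e^{cy},\text{ for some }c\ne0.
\end{align*}
\item The function $f$ has no pole at any zero of $dy$ in $\C$.
\item Suppose that $dy$ has at least one zero on $\CP$, that $dy$ is regular at $z=\infty$, and that $\psi'$ has a pole at $y(\infty)$. Then this pole is simple with residue $-1$, and $y-y(\infty)$ vanishes at $z=\infty$ to order at most two.
\end{enumerate}
By Lemma~\ref{lem:global} below, (A) says exactly that $\psi'$ extends to a single-valued meromorphic function on $\C$.

\begin{theorem}\label{thm:main}
For a rational pair $(\psi,y)$ the following are equivalent:
\begin{enumerate}[(i)]
\item some deformation satisfies the recursion for some key set;
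\item some deformation satisfies LogTR;
\item conditions (A), (B), and (C) hold.
\end{enumerate}
Moreover, some deformation satisfies TR if and only if (A), (B), and (C) hold and there are no vital points.
\end{theorem}

Let $\cS(u)=(e^{u/2}-e^{-u/2})/u$ and $1/\cS(u)=\sum_{g\ge0}\beta_gu^{2g}$, so that $\beta_1=-\frac1{24}$ and $\beta_2=\frac7{5760}$. For a pole $A\in\C$ of $\psi'$ with residue $m$ and for $g\ge1$ put
\[
\kappa_g(A)=\begin{cases}m^{1-2g}&\text{if the pole is simple,}\\0&\text{otherwise.}\end{cases}
\]
There is one exception. If $dy$ has no zeros and $A$ is a value of $y$ at $z=\infty$, we put instead
\begin{equation}\label{eq:exception}
\kappa_g(A)=\begin{cases}(1+m)^{1-2g}-1&\text{if the pole is simple and }m\ne-1,\\-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:explicit}
\begin{enumerate}[(1)]
\item Under conditions (A), (B), and (C), the deformation
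\begin{align}
\hat\psi&=\cS(\hbar\partial_y)\Big(\psi+\sum_{g\ge1}\beta_g\hbar^{2g}\sum_A\kappa_g(A)\,\partial_y^{2g}\log(y-A)\Big),\label{eq:psihat}\\
\hat y&=y+\sum_{g\ge1}\beta_g\hbar^{2g}\sum_a(\res_a dy)^{1-2g}\,(z\partial_z)^{2g}\log(z-a)\label{eq:yhat}
\end{align}
satisfies LogTR. Here $A$ runs over the poles of $\psi'$ in $\C$, and $a$ runs over the simple poles of $dy$ in $\C^*$.
\item For any key set, a deformation that satisfies the recursion is determined by $\hat\psi(\hbar^2,0)$ if $dy$ has a zero. If $dy$ has no zeros, it is determined by $\hat\psi(\hbar^2,0)$ and $\partial_y\hat\psi(\hbar^2,0)$.
\end{enumerate}
\end{theorem}

The substitution $(\hat\psi,\hat y(z))\mapsto(\hat\psi+c,\hat y(e^{-c}z))$, $c\in\hbar^2\C[[\hbar^2]]$, does not change $Z$. So if $dy$ has a zero, Equations~\eqref{eq:psihat} and~\eqref{eq:yhat} give the only deformation satisfying LogTR, up to this rescaling.

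The idea of the proof is as follows. We encode a deformation by a single $\hbar$-series $\sT$ of differential operators on $\CP$. The recursion holds if and only if $\sT$ has no poles outside $\cP$ and its formal Fourier transform has no poles in $\cP$ (Proposition~\ref{prop:criterion}). This replaces all $(g,n)$ by one local condition at each point, and we can solve these conditions.

\subsection{Historical remarks}
For polynomial $e^\psi$ and $y$ in general position, the recursion is due to Alexandrov, Chapuy, Eynard, and Harnad~\cite{ACEH}. Family~I with $\psi=P_1+\log(P_2/P_3)$ and Family~II with $y=R_1/R_2+\log(R_3/R_4)$, for polynomials $P_i$ and $R_i$, are treated in~\cite{BDKS2}, using the limit theorems of~\cite{limits} in degenerate cases. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin introduced LogTR in~\cite{Log}, following observations of Hock~\cite{Hock}, together with the example $\psi=\alpha(e^y-1)$ of Family~III; see also~\cite{FamIII}. The most general earlier results that we know are in their paper~\cite[Section~6]{Sympl}, which proves LogTR for extended versions of all three families.

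Thus the three families and the shape of the corrections come from these papers, and we claim no novelty for Theorem~\ref{thm:explicit}(1) in general position. Our contribution is the converse, the exact conditions (B) and (C) together with existence in all degenerate cases that they allow, the criterion for TR, and the uniqueness statement.

The method also has sources. The Gaussian transform of Baker--Akhiezer kernels is from~\cite{KP}. Our formula for $\sT$ is an operator form of the decomposition of symplectic duality into two $x-y$ swaps found in~\cite{Sympl}; compare the action of these dualities on quantum curves in~\cite{HS}. Describing a point of the Sato Grassmannian by operators goes back to~\cite{KS}. Our use of symbols in Section~\ref{sec:zeros} is in the spirit of~\cite{KoSo}.

\subsection{Structure of the paper}
Section~\ref{sec:operators} introduces $\sT$ and gives sufficient conditions for its regularity at a point. Section~\ref{sec:criterion} expresses the recursion in terms of $\sT$. Section~\ref{sec:existence} proves the existence statements, and Section~\ref{sec:obstructions} proves necessity and uniqueness. Section~\ref{sec:applications} contains examples and applications.

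\section{Operators on half-differentials}\label{sec:operators}

The goal of this section is to define $\sT$ and to find local conditions under which it has no pole. Throughout the section we fix a point $b\in\CP$ and a local coordinate $w$ with $w(b)=0$. A dot denotes $\partial_w$.

\subsection{Technical lemmata}
A \emph{function} is an element of $\C((w))[\log w]$. An \emph{operator} is a series $\sU=\sum_{k\ge0}\hbar^kD_k$, where each $D_k$ is a differential operator of finite order whose coefficients are functions. Operators act on half-differentials $\varphi\sqrt{dw}$. We call $\sU$ \emph{regular} if all its coefficients lie in $\C[[w]]$, and \emph{unipotent} if $D_0=1$. Regular unipotent operators form a group. We write $\equiv$ for equality modulo regular series.

If $du$ is nonzero and meromorphic, define $\nabla_u(\varphi\sqrt{du})=(\partial_u\varphi)\sqrt{du}$. Note that
\begin{equation}\label{eq:nablalog}
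\nabla_{\log\xi}=\xi\nabla_\xi+\tfrac12=\nabla_\xi\,\xi-\tfrac12.
\end{equation}

We say that $\sU$ \emph{has a symbol} if $D_k$ has order at most $k$ for every $k$. The symbol is $\sum_k d_k\eta^k$, where $d_k$ is the coefficient of $\partial_w^k$ in $D_k$. Such operators form an algebra, and the symbol is multiplicative. The symbol of a regular operator lies in $\C[[w,\eta]]$.

\begin{lemma}\label{lem:conj}
Let $\sU$ be unipotent, let $dv$ be nonzero and meromorphic, and put $V=\sU^{-1}v\,\sU$. Define $N_0=1$ and $N_{k+1}=N_kV-vN_k$. Then $N_k\to0$ in the $\hbar$-adic topology, and for every function $\chi$
\begin{equation}\label{eq:conj}
\chi(V)\coloneqq\sU^{-1}\chi\,\sU=\sum_{k\ge0}\frac{\partial_v^k\chi}{k!}\,N_k.
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item If $v$ and $V$ are regular and $\chi$ is a power series in $v-v(b)$, then $\chi(V)$ is regular.
\item If $V$ has the symbol $\sigma$, then $\chi(V)$ has the symbol $\chi(\sigma)\coloneqq\sum_k(\sigma-v)^k\partial_v^k\chi/k!$.
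\item If $V=h+\hbar\nabla_u$, where $h=v+O(\hbar)$ is a series of functions, then for $c\in\C$
\[
\sU^{-1}e^{cv}\,\sU=\exp\big(c\,e^{c\hbar\partial_u/2}\cS(c\hbar\partial_u)h\big)\,e^{c\hbar\nabla_u}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{ad}\,D=[D,v]$. The Leibniz rule gives $D\circ\chi=\sum_k\frac1{k!}(\partial_v^k\chi)\,\mathrm{ad}^kD$ for any differential operator $D$, and the sum is finite. Apply this to the coefficients of $\sU^{-1}$ and note that $N_k=(\mathrm{ad}^k\sU^{-1})\,\sU$. This proves~\eqref{eq:conj}, and (a) and (b) follow. In (c), each coefficient of either side is $e^{cv}$ times a polynomial in $c$. Both sides solve $\partial_cE=EV$ with $E|_{c=0}=1$.
\end{proof}

We extend the notation $\chi(V)$ to series $\chi$ in $\hbar$ by linearity.

\begin{lemma}\label{lem:test}
Let $\sU$ be unipotent, $\xi$ a local coordinate at $b$, $h$ a regular function, and $c\in\C^*$. If $\sU^{-1}\xi\,\sU$ and $\sU^{-1}(h+c\hbar\nabla_\xi)\,\sU$ are regular, then $\sU$ is regular.
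\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conj}(a), $\sU^{-1}h\,\sU$ is regular, and hence so is $\sU^{-1}\nabla_\xi\sU$. Suppose that $D_j$ is regular for $j<k$. The coefficients of $\hbar^k$ then show that $[\xi,D_k]$ and $[\nabla_\xi,D_k]$ are regular. The first fact gives the regularity of the coefficients of $\nabla_\xi^l$ in $D_k$ for $l\ge1$. The second gives it for $l=0$.
\end{proof}

\subsection{The formal Fourier transform}
Let $du$ and $dv$ be nonzero and meromorphic. Following~\cite[Section~3.4]{KP}, define
\[
\sF_{u,v}\big(\varphi\sqrt{du}\big)(w)=\frac{\sqrt{dv(w)}}{\sqrt{-2\pi\hbar}}\int\exp\Big(\frac1\hbar\int_w^\zeta\big(v-v(w)\big)\,du\Big)\varphi(\zeta)\,du(\zeta).
\]
The outer integral is a formal Gaussian integral, expanded at the critical point $\zeta=w$. Its sign is chosen so that $\sF_{u,v}$ is unipotent. Rescaling $\zeta-w$ by $\sqrt{\hbar/(\dot u\dot v)}$ shows that the coefficient of $\hbar^k$ in $\sF_{u,v}$ is a linear combination, with constant coefficients, of the operators
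\begin{equation}\label{eq:monomials}
(\dot u\dot v)^{-k}\prod_i\frac{\partial_w^{a_i}\dot u}{\dot u}\prod_j\frac{\partial_w^{b_j}\dot v}{\dot v}\;\partial_w^l,\qquad\sum a_i+\sum b_j+l=2k.
\end{equation}
In particular, $\sF_{u,v}$ has rational coefficients if $du$ and $dv$ are rational. Differentiation under the integral and integration by parts give
\begin{equation}\label{eq:Frel}
\sF_{u,v}\,u\,\sF_{u,v}^{-1}=u-\hbar\nabla_v,\qquad \sF_{u,v}^{-1}\,v\,\sF_{u,v}=v+\hbar\nabla_u.
\end{equation}
These relations determine $\sF_{u,v}$ up to a factor in $\C[[\hbar]]$. So, up to such a factor, $\sF_{u,v}^{-1}=\overline{\sF}_{v,u}$, where the bar denotes the substitution $\hbar\mapsto-\hbar$.

If $u-u(b)$ is a local coordinate and $\alpha\in\C$, put
\[
L_u(\alpha)=\sum_{g\ge1}\beta_g\,(\alpha\hbar\partial_u)^{2g-1}\log(u-u(b)).
\]
The next lemma is an operator version of local statements in~\cite{Log,Gen}.

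\begin{lemma}\label{lem:Freg}
Let $du$ and $dv$ have orders $r-1$ and $s-1$ at $b$.
\begin{enumerate}[(a)]
\item If $r=s=1$ or $r+s\le0$, then $\sF_{u,v}$ is regular.
\item If $(r,s)=(1,0)$, then $\sF_{u,v}\,e^{L_u(\alpha)}$ is regular for $\alpha=1/\res_b dv$.
\item If $(r,s)=(0,1)$, then $e^{L_v(\alpha)}\,\sF_{u,v}$ is regular for $\alpha=1/\res_b du$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $r=s=1$ is clear. In general, the coefficient in~\eqref{eq:monomials} has order at least $l-k(r+s)$ at $b$, which is nonnegative if $r+s\le0$.

(b) We may assume that $u(b)=0$. Put $\sU=\sF_{u,v}e^{L_u(\alpha)}$ and $\xi=e^{\alpha v}$, which is a local coordinate. Then $\sU^{-1}v\,\sU=h+\hbar\nabla_u$, where $h\equiv\alpha^{-1}\cS(\alpha\hbar\partial_u)^{-1}\log u$. By Lemma~\ref{lem:conj}(c),
\[
\sU^{-1}\xi\,\sU=(u+\alpha\hbar/2)\,\mathsf E,
\]
where $\mathsf E$ and $\mathsf E^{-1}$ are regular. By~\eqref{eq:nablalog} and~\eqref{eq:Frel}, $\sU(u+\alpha\hbar/2)\sU^{-1}=\xi\,(u/\xi-\alpha\hbar\nabla_\xi)$. Therefore $\sU^{-1}(u/\xi-\alpha\hbar\nabla_\xi)\,\sU=\mathsf E^{-1}$, and Lemma~\ref{lem:test} applies.

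(c) Apply (b) to $\sF_{v,u}$, replace $\hbar$ by $-\hbar$, and invert.
\end{proof}

\subsection{The operator \texorpdfstring{$\sT$}{T}}
Fix a rational pair. Near $b$ we regard $\psi=t-x$ as a function on the curve. It is convenient to replace $\hat\psi$ by $\tilde\psi=\cS(\hbar\partial_y)^{-1}\hat\psi$. A \emph{local deformation} at $b$ is a pair of series
\[
\tilde\psi=\psi+\sum_{g\ge1}\hbar^{2g}\psi_g,\qquad\hat y=y+\sum_{g\ge1}\hbar^{2g}y_g,\qquad\psi_g,\,y_g\in\C((w)).
\]
Every deformation defines a local deformation at $b=0$. Choose primitives $\Theta,\Lambda=O(\hbar)$ of
\[
d\Theta=\hbar^{-1}(\tilde\psi-\psi)\,dy,\qquad d\Lambda=\hbar^{-1}(\hat y-y)\,dt,
\]
and define the unipotent operators
\begin{equation}\label{eq:T}
\sG=e^{\Theta}\,\sF_{t,y}\,e^{\Lambda},\qquad\sT=\sF_{x,y}^{-1}\,\sG.
\end{equation}
A different choice of primitives multiplies them by a constant. Put
\[
Y_t=\hat y+\hbar\nabla_t,\qquad Y_x=y+\hbar\nabla_x,\qquad\gamma=\exp\big(e^{-\hbar\partial_y/2}\hat\psi\big).
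\]
By~\eqref{eq:Frel} we have
\begin{equation}\label{eq:Grel}
\sG^{-1}y\,\sG=Y_t,\qquad\sG\,t\,\sG^{-1}=x+\tilde\psi-\hbar\nabla_y.
\end{equation}
Thus $\chi(Y_t)=\sG^{-1}\chi\,\sG$ and $\chi(Y_x)=\sF_{x,y}^{-1}\,\chi\,\sF_{x,y}$. Lemma~\ref{lem:conj}(c) with $u=-y$ gives $\sG z\sG^{-1}=\gamma\,\sF_{x,y}X\sF_{x,y}^{-1}$. Hence
\begin{equation}\label{eq:Trel}
\sT^{-1}Y_x\sT=Y_t,\qquad\sT^{-1}x\,\sT=t-\tilde\psi(Y_t),\qquad\sT^{-1}X\,\sT=\gamma(Y_t)^{-1}z.
\end{equation}
We use the last relation only at points where $X$ is meromorphic.

\subsection{Local solutions}
\begin{definition}
Fix a key set $\cP$. Put $\sU_b=\sG$ if $b\in\cP$, and $\sU_b=\sT$ otherwise. A local deformation is a \emph{solution at $b$} if $\sU_b$ is regular.
\end{definition}

Let $\epsilon_t(b)=1/\res_b dt$ for $b\in\{0,\infty\}$, and let $\epsilon_t(b)=0$ otherwise. Let $\epsilon_x(b)=1/\res_b dx$ if $b\notin\cP$ and $dx$ has a simple pole at $b$, and let $\epsilon_x(b)=0$ otherwise.

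\begin{proposition}\label{prop:local}
Let $b$ have type $(r,s)$. In each of the following cases a local deformation is a solution at $b$.
\begin{enumerate}[(a)]
\item We have $s=1$, and either $b\in\cP$ or $r\le1$. Furthermore, $\Lambda\equiv0$ and $\Theta\equiv L_y(\epsilon_t(b))-L_y(\epsilon_x(b))$.
\item We have $s\le0$, and either $b\in\cP$ or $r+s\le0$. Furthermore, $\Theta\equiv0$; and $\Lambda\equiv L_t(1/\res_b dy)$ if $s=0$ and $b\in\C^*$, while $\Lambda\equiv0$ otherwise.
\item We have $b\notin\cP$, and either $s\ge2$ or $b=0$. Furthermore, $\Lambda\equiv0$ and $\tilde\psi\in\C[[y-y(b),\hbar]]$.
\item We have $b=\infty\notin\cP$ and $s=2$. Furthermore, $\Lambda\equiv0$ and $\hat\psi+\log(y-y(b))\in\C[[y-y(b),\hbar]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cases (a) and (b) follow by applying Lemma~\ref{lem:Freg} to the factors in~\eqref{eq:T}.

In cases (c) and (d) we may drop the regular factor $e^\Lambda$, so that $\hat y=y$. We may also assume that $y(b)=0$. The operator $Y_t$ is regular. By Lemma~\ref{lem:conj}(a), so is any power series in $Y_t$.

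If $b\in\C^*$, then $x-x(b)$ is a local coordinate. The first two relations in~\eqref{eq:Trel} and Lemma~\ref{lem:test} show that $\sT$ is regular.

The substitution $(t,x,\hat\psi,\hbar)\mapsto(-t,-x,-\hat\psi,-\hbar)$ does not change~\eqref{eq:T}, and it exchanges $z=0$ and $z=\infty$. So it remains to treat two situations at $b=0$. In the first, $\gamma$ is an invertible power series in $y$ and $\hbar$. In the second, $y$ has a double zero and $\gamma=(y-\hbar/2)\gamma_1$ for such a series $\gamma_1$. In both, the operator $\sQ=y/z+\hbar\nabla_z$ is regular, and
\[
Y_t-\hbar/2=z\sQ,\qquad Y_t+\hbar/2=\sQ z.
\]

In the first situation $X$ is a local coordinate, and $Y_x+\hbar/2=(y/X+\hbar\nabla_X)X$. By~\eqref{eq:Trel},
\[
\sT^{-1}X\,\sT=\gamma(Y_t)^{-1}z,\qquad\sT^{-1}(y/X+\hbar\nabla_X)\,\sT=\sQ\,\gamma(Y_t).
\]
In the second situation $\xi=1/X$ is a local coordinate, and $Y_x+\hbar/2=\xi\,(y/\xi-\hbar\nabla_\xi)$. By~\eqref{eq:Trel},
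\[
\sT^{-1}\xi\,\sT=\sQ\,\gamma_1(Y_t),\qquad\sT^{-1}(y/\xi-\hbar\nabla_\xi)\,\sT=\gamma_1(Y_t)^{-1}z.
\]
All four right hand sides are regular, so Lemma~\ref{lem:test} applies.
\end{proof}

\section{Operator form of the recursion}\label{sec:criterion}

In this section we show that a deformation satisfies the recursion if and only if it is a solution at every point of $\CP$.

\subsection{Known properties of the recursion}\label{sec:quoted}
Fix a key set $\cP$. The Baker--Akhiezer kernel of the system $\{\omega_{g,n}\}$ is
\[
\bK(z_1,z_2)=\frac{\sqrt{dz_1dz_2}}{z_1-z_2}\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_{z_2}^{z_1}\!\!\cdots\int_{z_2}^{z_1}\omega_{g,n}.
\]
We use the following published results.
\begin{enumerate}[(F1)]
\item For $2g-2+n>0$ the differentials $\omega_{g,n}$ are rational. In each argument they have poles only in $\cP$ and have no residues~\cite[Section~2]{Gen}. Hence the coefficients of $\bK$ are rational, with poles only on the diagonal and at $z_i\in\cP$.
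\item The system is KP integrable; see~\cite[Section~6]{Gen}, and~\cite{Rat} for the original recursion. That is, let $Z^\cP$ be the series with $Z^\cP|_{p=0}=1$ whose $n$-point functions are given by~\eqref{eq:unstable} and by $d_1\cdots d_nH_{g,n}=\omega_{g,n}$ for $2g-2+n>0$. Then $Z^\cP$ is a KP tau function.
\item The $x-y$ dual system is produced by the generalized recursion with $x$ and $y$ exchanged, with residues taken at the special points outside $\cP$~\cite[Section~3]{Gen}. In particular, its kernel $\bK^\vee$ has no pole along $z_i=b$ for $b\in\cP$.
\item Applying $\sF_{x,y}$ to the first argument of $\bK$ and $\overline\sF_{x,y}$ to the second gives $\bK^\vee$, up to a constant factor and the order of the arguments, which depend on conventions. See~\cite[Section~3.4]{KP}; the identity is local, and it is recalled for meromorphic $dx$ and $dy$ in~\cite[Section~3.3]{Sympl}.
\end{enumerate}

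Define half-differentials $\varphi_k$ by the expansion
\[
\bK(z,z_2)=\sum_{k\ge1}\varphi_k(z)\,z_2^{k-1}\sqrt{dz_2}.
\]
They are series in $\hbar$ with rational coefficients and with poles only in $\cP\cup\{0\}$. The difference $\varphi_k-z^{-k}\sqrt{dz}$ is regular at $0$. We also have
\begin{equation}\label{eq:keyreg}
\sF_{x,y}\,\varphi_k\ \text{ is regular at every }b\in\cP.
\end{equation}
Indeed, by (F4), applying $\sF_{x,y}$ to the first argument of $\bK$ is the same as applying $\overline\sF_{x,y}^{-1}$ to the second argument of the dual kernel. The first description shows that the result has no pole along $z_2=0$. The second, with (F3), shows that it has no pole along $z_1=b$. So it is regular at $(b,0)$, and we can take Taylor coefficients in $z_2$.

\subsection{The Sato Grassmannian}
Let $\bF=\C((\hbar))$, and let $\tau=\sum\pi_\lambda s_\lambda(p)$ be a KP tau function over $\bF$ with $\pi_\emptyset=1$. Only the empty partition and the hooks $(i|j)$ survive the substitution $p_k=X_1^k-X_2^k$, and
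\begin{equation}\label{eq:hooks}
\frac{\tau|_{p_k=X_1^k-X_2^k}}{X_1-X_2}=\sum_{j\ge0}X_2^j\Big(X_1^{-j-1}+(-1)^j\sum_{i\ge0}\pi_{(i|j)}X_1^i\Big).
\end{equation}
Let $W(\tau)\subset\bF((X))\sqrt{dX}$ be the $\bF$-span of the coefficients of the powers of $X_2$, multiplied by $\sqrt{dX}$, where $X=X_1$. This space determines the numbers $\pi_{(i|j)}$, and they determine $\tau$ by the Giambelli formula~\cite{MJD}. Put $I=\int_0^zy\,dx$.

\begin{lemma}\label{lem:sato}
For every deformation, $\sT$ preserves $z^k\C[[z,\hbar]]\sqrt{dz}$ for all $k\in\Z$. Moreover,
\[
W(Z)=e^{I/\hbar}\big\langle\sT(z^{-k}\sqrt{dz}):k\ge1\big\rangle_\bF,\qquad W(Z^\cP)=e^{I/\hbar}\big\langle\varphi_k:k\ge1\big\rangle_\bF.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:local}(c), $\sT$ is regular at $0$. By~\eqref{eq:Trel}, $\sT z^k=(\gamma(Y_x)X)^k\,\sT$. The operators $\gamma(Y_x)^{\pm1}$ preserve each space $z^k\C[[z,\hbar]]\sqrt{dz}$, because $Y_x$ does. This proves the first claim. It follows that $\sT$ extends, by linearity and $z$-adic continuity, to $\bF((z))\sqrt{dz}$.

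Let $\hat I=\int_0^z\hat y\,dt$, and for $k\in\Z$ put
\[
e_k=e^{-\hat I/\hbar}z^k\sqrt{dz},\qquad e'_k=e^{-I/\hbar}X^k\sqrt{dX}.
\]
These vectors span the eigenspaces of $Y_t$ and $Y_x$, respectively, with eigenvalue $\hbar(k+\frac12)$. Hence $\sT e_k=c_ke'_k$ for some $c_k\in\bF^*$. Applying $\sT z=\gamma(Y_x)X\,\sT$ to $e_{k-1}$ gives
\[
c_k/c_{k-1}=\exp\hat\psi(\hbar^2,\hbar k).
\]
Thus $e^{I/\hbar}\,\sT\,e^{-\hat I/\hbar}$ sends $z^k\sqrt{dz}$ to $c_kX^k\sqrt{dX}$.

Without the content product, $Z$ would equal $\exp\sum_kp_k\hat q_k/(k\hbar)$. By~\eqref{eq:hooks}, written in the variable $z$, the space of this tau function is spanned by $e^{\hat I/\hbar}z^{-k}\sqrt{dz}$, $k\ge1$. The hook $(i|j)$ has contents $-j,\dots,i$, so the content product multiplies $\pi_{(i|j)}$ by $c_i/c_{-j-1}$. Therefore $W(Z)$ is the image of that space under $z^k\sqrt{dz}\mapsto c_kX^k\sqrt{dX}$. This is the first formula.

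For $\tau=Z^\cP$, the left hand side of~\eqref{eq:hooks} times $\sqrt{dX_1dX_2}$ equals $e^{(I(z_1)-I(z_2))/\hbar}\,\bK(z_1,z_2)$ by~\eqref{eq:unstable}; see also~\cite[Section~3.2]{KP}. Removing the factor $e^{-I(z_2)/\hbar}$ and passing from $X_2$ to $z_2$ changes the basis by a triangular transformation. This gives the second formula.
\end{proof}

\subsection{The criterion}
\begin{proposition}\label{prop:criterion}
A deformation satisfies the recursion with key set $\cP$ if and only if $\sT$ has rational coefficients and $\sU_b$ is regular at every $b\in\CP$. In this case all $\psi_g$ and $y_g$, $g\ge1$, are rational functions of $z$, and their expansions at any point $b$ form a solution at $b$.
\end{proposition}

\begin{proof}
By~\eqref{eq:unstable}, the recursion holds if and only if $Z=Z^\cP$, that is, $W(Z)=W(Z^\cP)$. Let $c_{kj}\in\C[[\hbar]]$ be the coefficient of $z^{-j}\sqrt{dz}$ in $\sT(z^{-k}\sqrt{dz})$, and note that $c_{kk}$ is invertible. The difference
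\[
\delta_k=\sT(z^{-k}\sqrt{dz})-\sum_{j=1}^kc_{kj}\varphi_j
\]
is regular at $0$. By Lemma~\ref{lem:sato}, the recursion holds if and only if all $\delta_k$ vanish.

Suppose that they vanish. Then $\sT(z^{-k}\sqrt{dz})$ has rational coefficients. By~\eqref{eq:keyreg} and the properties of $\varphi_j$, the series $\sU_b(z^{-k}\sqrt{dz})$ is regular at every $b\ne0$. A differential operator of order $N$ is recovered from its values on $z^{-1}\sqrt{dz},\dots,z^{-N-1}\sqrt{dz}$. In the coordinate $1/z$ these half-differentials are multiples of the first $N+1$ monomials, so their Wronskian vanishes at no point $b\ne0$. Hence $\sT$ is rational and $\sU_b$ is regular at $b$. The point $b=0$ is covered by Lemma~\ref{lem:sato}.

Conversely, suppose that $\sT$ has the stated properties and that $\delta_k\ne0$. The lowest nonzero coefficient of $\delta_k$ in $\hbar$ is a rational half-differential that is regular outside $\cP$. It is also the lowest coefficient of $\sF_{x,y}\delta_k$, so it is regular in $\cP$ by~\eqref{eq:keyreg}. Since $\CP$ has no nonzero holomorphic half-differentials, this is a contradiction.

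Finally, if $\sT$ is rational, then so is $\sG$. By~\eqref{eq:Grel},
\[
\hat y-y=\sG^{-1}[y,\sG]-\hbar\nabla_t,\qquad\tilde\psi-\psi=[\sG,t]\,\sG^{-1}+\hbar\nabla_y.
\]
The commutators involve only derivatives of $y$ and $t$, so the right hand sides are rational. Equation~\eqref{eq:T} then continues analytically to every point, up to a constant factor.
\end{proof}

\section{Existence of deformations: proof}\label{sec:existence}

In this section we prove Theorem~\ref{thm:explicit}(1). We begin with the lemma that explains where the three families come from.

\subsection{Functions of \texorpdfstring{$y$}{y}}
Let $\Pi\subset\C$ be the group of periods of $dy$.

\begin{lemma}\label{lem:global}
Let $\phi(z)$ be a rational function that is a meromorphic function of $y$ near every zero of $dy$. Then $\phi=F(y)$ on all branches of $y$, where $F$ is a $\Pi$-periodic meromorphic function on $\C$.

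If $F$ is not constant, then either $\Pi=0$, in which case we put $R=y$, or $\Pi=\frac{2\pi i}{c}\Z$ for some $c\ne0$, in which case we put $R=e^{cy}$. In both cases $R$ is rational in $z$, and $F$ is a rational function of $R$.
\end{lemma}

\begin{proof}
Let $U$ be the complement of the poles of $dy$. The length metric $|dy|$ on $U$ is complete, since the poles are at infinite distance. Near each point of $U$, the map $y$ is a finite branched covering and $\phi$ is a meromorphic function of $y$.

Let $F$ be this function near $z=0$. Every segment in $\C$ that starts at $0$ lifts to a path in $U$ starting at $z=0$. Indeed, a partial lift has finite length and therefore a limit in $U$, and it can be continued from there. The lift continues $F$ meromorphically along the segment. So $F$ is meromorphic on $\C$. The identity $\phi=F(y)$ extends to all branches, and hence $F$ is $\Pi$-periodic.

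If $F$ is not constant, then $\Pi$ is discrete, and the fibres of $y\colon U\to\C/\Pi$ have at most $\deg\phi$ points. By the big Picard theorem, this map extends to a nonconstant map from $\CP$ to the compactification of $\C/\Pi$. The target cannot be an elliptic curve, so $\Pi$ has rank at most one and $R$ is rational. Since $R$ is surjective and $\phi$ is rational, $F$ is rational in $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}(1)}
Assume (A), (B), and (C), and let $\cP$ be the key set of LogTR. For the deformation~\eqref{eq:psihat},~\eqref{eq:yhat} we can take
\[
\Lambda=\sum_{g\ge1}\beta_g\sum_a\Big(\frac{\hbar z\partial_z}{\res_a dy}\Big)^{2g-1}\log(z-a),\qquad
\Theta=\sum_{g\ge1}\beta_g\sum_{A\bmod\Pi}\kappa_g(A)\,(\hbar\partial_y)^{2g-1}\log(R-R_A).
\]
If $\psi'$ is constant, then $\Theta=0$. Otherwise $R$ is as in Lemma~\ref{lem:global} for $\phi=f$, the number $R_A$ is its value at $y=A$, and the sum over $A$ is finite. For $R=e^{cy}$ we have used the identity $\partial_y^2\log(e^{cy}-e^{cA})=-\sum_{\varpi\in\Pi}(y-A-\varpi)^{-2}$.

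Both series have rational coefficients, and hence so does $\sT$. The series $\Lambda$ is regular away from the points $a$, including at $0$ and $\infty$. The series $\Theta$ is regular at the poles of $dy$. By Proposition~\ref{prop:criterion}, it remains to check that one of the cases of Proposition~\ref{prop:local} applies at each point $b$. Let $b$ have type $(r,s)$. The point $b=0$ falls under case (c), so let $b\ne0$.

\emph{Let $s\le0$.} If $b$ is special, then it is vital or a zero of $dx$, so it lies in $\cP$. Case (b) applies.

\emph{Let $s\ge2$.} If $\psi'$ is regular at $y(b)$, then $dx\ne0$ at $b$ and $\tilde\psi$ is a power series in $y-y(b)$. So case (c) applies. Otherwise (B) and (C) give $b=\infty$, $s=2$, and a simple pole of $\psi'$ with residue $-1$. Then $dx$ has a pole at $b$, and $\tilde\psi$ differs from $-\cS(\hbar\partial_y)^{-1}\log(y-y(b))$ by a power series in $y-y(b)$. So case (d) applies.

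\emph{Let $s=1$.} If $r\ge2$, then $b\in\cP$. For case (a) we need
\[
\kappa_g(y(b))=\epsilon_t(b)^{2g-1}-\epsilon_x(b)^{2g-1},
\]
where $\kappa_g(A)=0$ if $\psi'$ is regular at $A$. For $b\in\C^*$ we have $\epsilon_t=0$. Also $\epsilon_x=-1/m$ if $\psi'$ has a simple pole at $y(b)$ with residue $m$, and $\epsilon_x=0$ otherwise. This agrees with the definition of $\kappa_g$. The exception~\eqref{eq:exception} does not occur here, since $R$ is injective when $dy$ has no zeros.

For $b=\infty$ we have $\epsilon_t=-1$. If $\psi'$ is regular at $y(\infty)$, then $\epsilon_x=-1$ and both sides vanish. If it has a simple pole with residue $m\ne-1$, then $\epsilon_x=-1/(1+m)$, and in the remaining cases $\epsilon_x=0$. This agrees with~\eqref{eq:exception} when $dy$ has no zeros. When $dy$ has a zero, (C) allows only a simple pole with $m=-1$, and both sides equal $-1$.\qed

\section{Obstructions: proofs}\label{sec:obstructions}

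In this section we prove the remaining parts of Theorems~\ref{thm:main} and~\ref{thm:explicit}. The key set $\cP$ is arbitrary. By Lemma~\ref{lem:conj}(b), the operator $\chi(Y_t)$ has the symbol
\begin{equation}\label{eq:symbol}
\chi(\sigma)=\sum_{k\ge0}\frac{\eta^k}{k!}\,\dot t^{-k}\partial_y^k\chi,\qquad\text{where }\ \sigma=y+\eta/\dot t.
\end{equation}

\subsection{Zeros of \texorpdfstring{$dy$}{dy}: conditions (A) and (B)}\label{sec:zeros}

\begin{lemma}\label{lem:series}
Let $b$ be a zero of $dy$, and let $\chi\in\C((w))+\C\log w$. If $\chi(\sigma)-\chi$ is regular, then $\chi$ is a power series in $y-y(b)$.
\end{lemma}

\begin{proof}
Choose $w$ so that $y-y(b)=w^s$, where $s\ge2$. Suppose that $\chi$ contains $\log w$ or a term $w^j$ with $j\notin s\Z_{\ge0}$. Take the lowest such term, with $j=0$ for $\log w$. Then $\partial_y^k\chi$ has a pole of order $ks-j$ for large $k$. The factor $\dot t^{-k}$ vanishes to order at most $k$. So the coefficient of $\eta^k$ in~\eqref{eq:symbol} has a pole for large $k$.
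\end{proof}

\begin{proposition}\label{prop:zeros}
Let $b\ne0$ be a zero of $dy$, of type $(r,s)$, and suppose that there is a solution at $b$. Then $b\notin\cP$, and one of the following holds:
\begin{itemize}
\item $\psi$ is a power series in $y-y(b)$;
\item $b=\infty$, $s=2$, and $\psi+\log(y-y(b))$ is a power series in $y-y(b)$.
\end{itemize}
\end{proposition}

\begin{proof}
Subtract a constant from $y$ and choose $w$ so that $y=w^s$. If $b\in\cP$, then $w(Y_t)=\sG^{-1}w\,\sG$ is regular. By Lemma~\ref{lem:series}, $w$ is then a power series in $w^s$, which is false. So $b\notin\cP$ and $\sT$ is regular.

By~\eqref{eq:Trel} and Lemma~\ref{lem:conj}(b) with $v=x$, the operator $\sT^{-1}\chi\,\sT$ has a symbol for every function $\chi$. This symbol is the Taylor series $\chi(\tilde w)$, where $\tilde w$ is the symbol of $\sT^{-1}w\,\sT$. The operator $\sT^{-1}\hbar\nabla_x\sT=Y_t-\sT^{-1}y\,\sT$ has a symbol as well. Hence so does $\sT^{-1}\hbar\partial_w\sT$; denote it by $\tilde\eta$.

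Since $\sT$ is regular and unipotent, $\tilde w=w+O(\eta)$ and $\tilde\eta=\eta+O(\eta^2)$ lie in $\C[[w,\eta]]$ and form a system of formal coordinates. Taking symbols in~\eqref{eq:Trel} gives
\begin{equation}\label{eq:classical}
\sigma=w^s+\frac{\eta}{\dot t(w)}=\tilde w^s+\frac{\tilde\eta}{\dot x(\tilde w)},\qquad\psi(\sigma)-\psi=x(w)-x(\tilde w).
\end{equation}
Here $1/\dot x(\tilde w)$ is $\tilde w^{1-r}$ times a unit. Since $\sigma\in\C[[w,\eta]]$, it follows that $r\le1$.

Let $b\in\C^*$. Then $\sigma$ has a nonzero linear part, which forces $r=1$. So $x(w)-x(\tilde w)$ is regular, and Lemma~\ref{lem:series} gives the first alternative.

Let $b=\infty$. Then $\sigma=w\nu$, where $\nu=w^{s-1}+\eta/(w\dot t)$, and $(w,\nu)$ is a system of formal coordinates. Thus $\sigma$ has no linear part and no repeated factor. This excludes $r=1$ and $r\le-1$, respectively. So $r=0$ and $\tilde w$ divides $\sigma$. By unique factorization, $\tilde w$ is a unit times $w$ or a unit times $\nu$. With $\mu=\res_\infty dx$, the second relation in~\eqref{eq:classical} gives
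\[
\psi(\sigma)-\psi\equiv-\mu\log(\tilde w/w).
\]

If $\tilde w/w$ is a unit, then Lemma~\ref{lem:series} gives the first alternative. If $\tilde w/\nu$ is a unit, then setting $\eta=0$ shows that $s=2$, and $\log(\tilde w/w)\equiv\log(\sigma/y)$. By Lemma~\ref{lem:series}, $\psi+\mu\log y$ is a power series in $y$. Taking residues in $dx=dt-d\psi$ gives $\mu=-1+2\mu$, so $\mu=1$.
\end{proof}

\begin{corollary}\label{cor:AB}
If some deformation satisfies the recursion, then (A) and (B) hold. Condition (C) holds if $\infty$ is a zero of $dy$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:zeros}, $f$ is a meromorphic function of $y$ near every zero $b\ne0$ of $dy$. Near $b=0$ this holds by definition. Lemma~\ref{lem:global} gives (A). The other claims are contained in Proposition~\ref{prop:zeros}.
\end{proof}

\subsection{Comparison of two solutions}

\begin{lemma}\label{lem:variation}
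Suppose that two solutions at $b$ agree modulo $\hbar^{2g}$. Let $\delta\psi$ and $\delta y$ be the differences of their coefficients $\psi_g$ and $y_g$. Then $\delta\psi/\dot t$ and $\delta y\,dt+\delta\psi\,dy$ are regular at $b$. If $b$ is a zero of $dy$, then $\delta\psi$ is a power series in $y-y(b)$.
\end{lemma}

\begin{proof}
Mark the objects of the second solution by a star. We can choose the primitives so that
\[
\Theta^*-\Theta=\hbar^{2g-1}\theta+O(\hbar^{2g}),\qquad\Lambda^*-\Lambda=\hbar^{2g-1}\lambda+O(\hbar^{2g}),
\]
where $d\theta=\delta\psi\,dy$ and $d\lambda=\delta y\,dt$. By~\eqref{eq:T},
\[
\sU_b^{-1}\sU_b^*=\big(\sG^{-1}e^{\Theta^*-\Theta}\sG\big)\,e^{\Lambda^*-\Lambda}.
\]
So the regular operator $\hbar^{1-2g}(\sU_b^{-1}\sU_b^*-1)$ has the symbol $\theta(\sigma)+\lambda$. The coefficients of $\eta^1$ and $\eta^0$ give the first two claims. Lemma~\ref{lem:series} gives the third.
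\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(2)]
Suppose that two deformations with the same normalization satisfy the recursion and first differ in order $\hbar^{2g}$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:variation}, $\delta\psi$ is rational in $z$, regular on $\C$, and has at most a simple pole at $\infty$. So $\delta\psi=c_0+c_1z$.

If $dy$ has a zero $b$, then $c_1=0$, because $z$ is not a power series in $y-y(b)$. In either case the normalization now gives $\delta\psi=0$. Then $\delta y\,dt$ is holomorphic on $\CP$, so $\delta y=0$, a contradiction.
\end{proof}

\subsection{The point at infinity: condition (C)}

\begin{proposition}\label{prop:C}
Suppose that some deformation satisfies the recursion, that $dy$ has a zero, and that $dy$ is regular and nonzero at $\infty$. If $\psi'$ has a pole at $A=y(\infty)$, then this pole is simple with residue $-1$.
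\end{proposition}

\begin{proof}
Suppose not. Then $dx$ has a pole at $\infty$. Let $R$ be as in Lemma~\ref{lem:global} for $\phi=f$. It has degree at least two, because $dy$ has a zero, and it is unramified at $\infty$. So there is a point $b'\ne\infty$ at which a branch of $y$ takes the value $A$. The function $f$ has a pole at $b'$. Hence $b'\in\C^*$, and $dy\ne0$ at $b'$ by (B). Put $\epsilon'=\epsilon_x(b')$ and $\epsilon=\epsilon_x(\infty)$.

\emph{Step 1: finite points.} We claim that the deformation has the form described in Proposition~\ref{prop:local}(a) at $b'$, and the form described in Proposition~\ref{prop:local}(c) at every zero of $dy$ in $\C^*$. At these zeros the claim holds in order $\hbar^0$ by Proposition~\ref{prop:zeros}.

Suppose that the claim holds modulo $\hbar^{2g}$. Choose a local deformation of the described form that agrees with ours modulo $\hbar^{2g}$. It is a solution by Proposition~\ref{prop:local}. By Lemma~\ref{lem:variation}, $\delta\psi$ is a power series in $y-y(b)$ and $\delta y$ is regular at the point $b$ in question. So the claim holds in order $\hbar^{2g}$, and it follows by induction.

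In particular, each $\psi_g$ is a function of $y$ near every zero of $dy$. By Lemma~\ref{lem:global}, it is a meromorphic function of $y\in\C$. Its principal part at $A$ can be read off at $b'$:
\begin{equation}\label{eq:atb}
\psi_g\equiv-\beta_g\,{\epsilon'}^{\,2g-1}\,\partial_y^{2g}\log(y-A).
\end{equation}
The same formula therefore holds near $z=\infty$.

\emph{Step 2: infinity.} At $\infty$, Proposition~\ref{prop:local}(a) describes solutions with $y_g\,dt$ regular and
\begin{equation}\label{eq:atinf}
\psi_g\equiv-\beta_g\,(1+\epsilon^{2g-1})\,\partial_y^{2g}\log(y-A).
\end{equation}
Suppose that our deformation has this form modulo $\hbar^{2g}$, and compare it with such a solution as in Step~1. By Lemma~\ref{lem:variation}, $\delta\psi$ has at most a simple pole at $\infty$. By~\eqref{eq:atb} and~\eqref{eq:atinf}, its principal part is a multiple of $(y-A)^{-2g}$. So $\delta\psi$ is regular, and then $\delta y\,dt$ is regular too. By induction, \eqref{eq:atinf} holds for all $g$.

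Since $\beta_1$ and $\beta_2$ are nonzero, we obtain
\begin{equation}\label{eq:resonance}
\epsilon'=1+\epsilon,\qquad{\epsilon'}^{\,3}=1+\epsilon^3.
\end{equation}
Hence $\epsilon(1+\epsilon)=0$. If $\epsilon=-1$, then $d\psi=dt-dx$ is regular at $\infty$, so $\psi'$ has no pole at $A$. If $\epsilon=0$, then $\epsilon'=1$, so $dx$ has a simple pole with residue $1$ at $b'$. Then $\psi'$ has a simple pole with residue $-1$ at $A$. Both cases contradict our assumptions.
\end{proof}

\subsection{Vital points}

\begin{proposition}\label{prop:vital}
If $b$ is vital and $b\notin\cP$, then there is no solution at $b$.
\end{proposition}

\begin{proof}
Suppose that $\sT$ is regular at $b$. The functions $1/z$ and $X^{\pm1}$ are regular at $b$. By~\eqref{eq:Trel}, the operator $X\,\sT z^{-1}\sT^{-1}=\chi(Y_x)$ is regular, where $\chi=\gamma^{-1}$. The coefficients of $\chi$ are Laurent series in $w$. The leading coefficient is $e^{-\psi}$, which is not constant.

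Put $\alpha=1/\res_b dy$. Both $u=x-x(b)$ and $e^{\alpha y}$ are local coordinates. Write $\chi=\sum_{k\in\Z}c_k(\hbar)\,e^{k\alpha y}$; in each order of $\hbar$ only finitely many negative $k$ occur. By Lemma~\ref{lem:conj},
\[
\chi(Y_x)=\sum_kc_k\,h_k\,e^{k\alpha\hbar\nabla_u},\qquad h_k=\exp\Big(\frac1\hbar\int_u^{u+k\alpha\hbar}y\,du\Big).
\]
Since $y\equiv\alpha^{-1}\log u$, the series $h_k$ is a unit of $\C[[u,\hbar]]$ times
\[
h_k^0=\exp\Big(\frac1{\alpha\hbar}\int_u^{u+k\alpha\hbar}\log u\,du\Big)\in u^k\,\C[[\hbar/u]].
\]

Fix $i\ge0$ and $j<0$, and let $a_k$ be the coefficient of $\hbar^iu^j$ in $c_kh_k$. Only finitely many $a_k$ are nonzero. The coefficient of $\hbar^{i+l}u^j\nabla_u^l$ in $\chi(Y_x)$ is $\sum_ka_k(k\alpha)^l/l!$, and it vanishes for all $l\ge0$. By the Vandermonde determinant, all $a_k$ vanish. So every $c_kh_k$ is regular.

Choose $k\ne0$ with $c_k(0)\ne0$. Then $h_k^0$ is regular. Being homogeneous, it is a polynomial in $u$ and $\hbar$. But
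\[
\partial_u\log h_k^0=\frac1{\alpha\hbar}\log\Big(1+\frac{k\alpha\hbar}{u}\Big)
\]
is not a rational function, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Corollary~\ref{cor:AB} and Proposition~\ref{prop:C} show that (i) implies (iii). Theorem~\ref{thm:explicit}(1) shows that (iii) implies (ii), and (ii) is a special case of (i). If there are no vital points, then TR and LogTR coincide. If there is a vital point, then no deformation satisfies TR, by Propositions~\ref{prop:criterion} and~\ref{prop:vital}.\qed

\section{Examples and applications}\label{sec:applications}

\subsection{The General Principle}\label{sec:counter}
The General Principle of~\cite{BDKS2} is stated for rational $y(z)$. In that case there are no vital points, and Theorem~\ref{thm:main} reads as follows.

\begin{corollary}
Let $y(z)$ and $dx$ be rational. Some deformation satisfies TR if and only if $\psi'(y)$ is a rational function of $y$ and conditions (B) and (C) hold.
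\end{corollary}

For a counterexample to the General Principle, take
\[
y=z+z^2,\qquad\psi(y)=\tfrac12\big(\sqrt{1+4y}-1\big),\qquad x=\log z-z.
\]
The only zero of $dx$ is $z=1$. It is simple, and $dy\ne0$ there. All the natural analytic assumptions of~\cite{BDKS2} hold, but $\psi'$ is not rational.

This example can also be checked directly. By~\cite[Section~3.3]{BDKS2}, for every deformation
\[
H_{0,3}=\sum_{i=1}^3\frac{1}{(1+2z_i)(1-z_i)}\prod_{j\ne i}\frac{z_j}{z_i-z_j}+\mathrm{const}.
\]
This function has a pole at $z_1=-\frac12$, which is not a zero of $dx$.

\subsection{Degenerate members of Family I}
The following two examples show both parts of condition (C) at work.

Take the weight $\psi=-\log(1-y)$ of monotone Hurwitz numbers and $y=z^k/(1+z^k)$. Conditions (A) and (B) hold for all $k\ge1$, while (C) holds only for $k\le2$. So TR holds for $k=1,2$, with $\hat\psi=\psi$ and $\hat y=y$. For $k\ge3$ it fails for every deformation.

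Next take $\psi=m\log(1+y)$ with $m\ne0$, and $1+y=(1+z)/(1+z^2)$. Again (A) and (B) hold, and (C) holds only for $m=-1$. For $m=e^{\pm2\pi i/3}$ the first equation in~\eqref{eq:resonance} is satisfied for the key set of TR. There the obstruction comes from the terms of order $\hbar^4$.

\begin{remark}
For degenerate members of their families, the authors of~\cite[Section~5.1]{BDKS2} allow additional Bouchard--Eynard residues at poles of $dx$. That variant differs from the recursions of Section~\ref{sec:TR}, and we do not classify the pairs that satisfy it. Theorem~\ref{thm:main} shows that when (B) or (C) fails, such additional terms cannot be avoided by changing the deformation or the key set.
\end{remark}

\subsection{Logarithmic terms}
It was expected in~\cite[Section~3.11]{Log} and~\cite[Section~3]{FamIII} that no deformation restores the original recursion for the examples of Family~III considered there. The next statement confirms this whenever LogTR differs from TR for these examples at a finite point.

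\begin{corollary}\label{cor:III}
Let $\psi=\alpha(e^y-1)$ and $y=\log R(z)$, where $\alpha\ne0$ and $R$ is rational with $R(0)=1$. Suppose that $R$ has a zero in $\C$ that is not a zero of $dx$. Then no deformation satisfies TR.
\end{corollary}

\begin{proof}
We have $x=\log z-\alpha(R-1)$, so this zero of $R$ is a vital point.
\end{proof}

Vital points also occur in degenerate members of Family~II. For example, for $\psi=y$ and $y=\log(1+z)$ the point $z=\infty$ is vital. The deformation given in~\cite{BDKS2} coincides here with~\eqref{eq:psihat},~\eqref{eq:yhat}. It satisfies LogTR, and no deformation satisfies TR.

\end{document}
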